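\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}

\begin{document}
\title{On the Harnack inequality for divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A quantity $u$ which diffuses while being carried by an incompressible flow with velocity $b$ obeys
\begin{equation}\label{drift}
\pa_tu+b\cdot\na u-\Delta u=0,\qquad \dv b=0.
\end{equation}
One would like to know how rough $b$ may be before the local theory of the heat equation is lost. Incompressibility allows one to write $b\cdot\na u=-\dv(d\na u)$ with a skew-symmetric potential $d$, so that \eqref{drift} is the case $a=\mathbb I$ of
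\begin{equation}\label{eq}
\pa_tu-\dv(A\na u)=0,\qquad A=a+d.
\end{equation}
Passing from $u(x,t)$ to $u(\lambda x,\lambda^2t)$ merely dilates $A$, so the natural hypotheses on $d$ are those which are unaffected by dilations. Boundedness is one of them, and under it Osada \cite{O} extended the theory of Nash \cite{N} and Moser \cite{M1} to \eqref{eq}. Seregin, Silvestre, \v Sver\'ak, and Zlato\v s \cite{SSSZ} discovered that bounded mean oscillation is enough. The purpose of this paper is to give a short proof of their Harnack inequality.

We write $z=(x,t)$ and $Q(z,R)=B(x,R)\times\,]t-R^2,t[$, where $B(x,R)$ is a ball in $\R^n$. The center is omitted when it is the origin, and $B=B(1)$, $Q=Q(1)$. The coefficients are measurable and, for some $\nu>0$,
\begin{equation}\label{hyp}
a=a^*,\qquad \nu\mathbb I\le a\le\nu^{-1}\mathbb I,\qquad d=-d^*.
\end{equation}

\begin{theorem}[\cite{SSSZ}]\label{harnack}
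Let \eqref{hyp} hold in $Q$, and let $\Gamma=\|d\|_{L_\infty(-1,0;BMO(B))}$ be finite. There is $C=C(n,\nu,\Gamma)$ such that every nonnegative weak solution $u$ of \eqref{eq} in $Q$ satisfies
\begin{equation}\label{H}
\sup_{Q(z_R,R/2)}u\le C\inf_{Q(z,R/2)}u,\qquad z_R=(x,t-R^2/2),
\end{equation}
for every cylinder $Q(z,R)\subset Q$.
\end{theorem}

\begin{theorem}[\cite{SSSZ}]\label{liouville}
Let \eqref{hyp} hold in $\R^n\times\,]-\infty,0[$, with $d\in L_\infty(-\infty,0;BMO(\R^n))$. Then every bounded ancient weak solution of \eqref{eq} is constant.
\end{theorem}

{\it Remark.} In \cite{SSSZ} the solutions are required to be \emph{suitable}, that is, to satisfy a local energy inequality in addition to Definition \ref{weak} below. We do not use this condition, which Hounkpe \cite{H} has shown to be automatic. Suprema and infima are essential ones. They become pointwise ones for the continuous representative of $u$, see Subsection \ref{s:liouville}.
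\medskip

Here $\|d\|_{BMO(U)}$ is the supremum of $\big[\,|d-[d]_D|\,\big]_D$ over all balls $D\Subset U$, and $[\,\cdot\,]_D$ denotes the average over $D$.

Let us recall where the difficulty lies. Moser's iteration bounds $\sup u$ by an integral of $u^\eps$, and $1/\inf u$ by an integral of $u^{-\eps}$. It then remains to bound the product of these integrals, the first taken at earlier times than the second. In \cite{M1} this crossover came from a parabolic John--Nirenberg lemma for $\ln u$. The method which has become standard is that of \cite{M2}. It uses mean value inequalities whose constants are uniform as the exponent tends to zero, estimates of the level sets of $\ln u$, and a further iteration due to Bombieri and Giusti \cite{BG}. See \cite{NZ} for a recent version, and \cite{DMV} for a survey of this and other methods.

The proof in \cite{SSSZ} carries out the method of \cite{M2} for smooth coefficients. It reaches weak solutions through higher integrability of $\na u$ and approximating boundary value problems. Qian and Xi \cite{QX} later obtained a Harnack inequality for solutions of the Cauchy problem from two-sided Gaussian bounds. Both \cite{QX} and \cite{H} rest on the div-curl theorem of \cite{CLMS} and the duality between the Hardy space and $BMO$. H\"older continuity was also proved by Friedlander and Vicol \cite{FV}, by De Giorgi's method.

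We obtain the crossover by differentiating one function of time. Let $\mu$ be the probability measure on $B$ with density proportional to $(1-|x|^2)^2$, and put
\[
F(t)=\frac1{p(t)}\ln\int u(x,t)^{p(t)}\,d\mu(x),
\]
where $p(t)$ moves from $\eps$ to $-\eps$. We show that $F'\ge-C$ if $\eps$ is small. The cost of moving the exponent is controlled by a logarithmic Sobolev inequality, and the cost of the weight by Hardy's inequality. Up to a constant, the dissipation pays for both.

Nothing special happens at $p=0$, so the level set estimates and the Bombieri--Giusti iteration are not needed. Since $\eps$ is fixed, neither is the separate iteration for small positive powers. One iteration remains, common to $u$ and $1/u$, and it gives the cylinders in \eqref{H} without any chaining. Finally, an elementary commutator estimate lets us compute directly with weak solutions. This replaces both the higher integrability and the approximating problems.

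Differentiating a norm with a moving exponent is the method of Gross \cite{G}. For exponents below one it leads to reverse hypercontractivity, which goes back to Borell \cite{B}; see also \cite{MOS}. The closest earlier work we know is that of Bakry and Michel \cite{BM}, who derive lower bounds for heat semigroups from Sobolev-type inequalities. Those results are global. Our point is that for small exponents the method survives localization to a ball, even with rough nonsymmetric coefficients. The commutator argument follows the pattern of DiPerna and Lions \cite{DL} and of Constantin, E, and Titi \cite{CET}. The iteration is Moser's, in its well-known form with powers of a single cut-off function.

Section 2 contains the proofs. The only results we quote are the Sobolev and Sobolev--Poincar\'e inequalities, Whitney's partition of unity, and the John--Nirenberg inequality. The last two serve only to handle the coefficient $d$, and are unnecessary when $d$ is bounded.

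\section{Proofs of the parabolic results}

We work with the following class of solutions, where $L_{2,\infty}$ stands for $L_\infty$ in time with values in $L_2$.

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{eq} in a cylinder is a function $u\in L_{2,\infty}$ with $\na u\in L_2$ such that
\[
\iint u\,\pa_t\varphi\,dx\,dt=\iint A\na u\cdot\na\varphi\,dx\,dt
\]
for all smooth $\varphi$ with compact support in the cylinder. An \emph{ancient} weak solution is a weak solution in every $Q(R)$.
\end{definition}

We first justify the chain rule for such solutions. We then bound $u$ and $1/u$ by integrals of their small powers, and compare these integrals.

\subsection{Local set-up and chain rule}

By translation and dilation, it suffices to prove \eqref{H} when $Q(z,R)$ is
\[
\Omega=Q(\sqrt2)=B(\sqrt2)\times\,]-2,0[
\]
and $\|d\|_{L_\infty(-2,0;BMO(B(\sqrt2)))}\le\Gamma$. The cylinders in \eqref{H} are then $K_{-1}$ and $K_0$, where
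\[
K_T=B(1/\sqrt2)\times\,]T-\tfrac12,T[.
\]
Replacing $u$ by $u+\delta$, we assume that $u\ge\delta>0$. Constants $C$ depend only on $n$, $\nu$, $\Gamma$ and the parameters indicated, and never on $\delta$. We set
\[
\eta(x)=1-|x|^2,\qquad d\mu=c_n\eta^2\,dx\ \text{ on }B,\qquad \mu(B)=1.
\]

Matrices carry the Euclidean norm. By the John--Nirenberg inequality \cite{JN}, for almost every $t$,
\begin{equation}\label{JN}
\big[\,|A-[d]_D|^q\,\big]_D\le C(q)\qquad\text{for all balls }D\Subset B(\sqrt2)\text{ and }1\le q<\infty,
\end{equation}
and likewise with $d$ in place of $A$. For a constant skew-symmetric matrix $d_0$, integration by parts gives
\begin{equation}\label{gauge}
\int d_0\na v\cdot\na\varphi\,dx=0,\qquad v\in H^1_{\rm loc},\quad\varphi\in C_0^\infty.
\end{equation}
We may therefore subtract $[d]_B(t)$ from $d$ without changing the equation. After this, $|[d]_{B(r)}|\le C$ for $1\le r<\sqrt2$, and so
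\begin{equation}\label{Aq}
\|A\|_{L_\infty(-2,0;L_q(B(r)))}\le C(q).
\end{equation}
We shall use Sobolev's inequality in its parabolic form \cite[Chapter II, \S3]{LSU},
\begin{equation}\label{sob}
\|v\|_{L_{2+4/n}(\Omega)}\le C\big(\|v\|_{L_{2,\infty}(\Omega)}+\|\na v\|_{L_2(\Omega)}\big).
\end{equation}

\begin{lemma}\label{chain}
Let $\beta(t,s)$ be a $C^2$ function on $[-2,0]\times[\delta,\infty[$ with bounded second derivatives, and let $\varphi\in C^1(\overline B\times[-2,0])$ vanish for $|x|=1$. Then $\int_B\beta(t,u)\varphi\,dx$ agrees almost everywhere with an absolutely continuous function on $[-2,0]$, and
\begin{equation}\label{cr}
\frac d{dt}\int_B\beta\varphi\,dx=\int_B\big(\beta_t\varphi+\beta\,\pa_t\varphi-\beta_sA\na u\cdot\na\varphi-\beta_{ss}\,\varphi\,a\na u\cdot\na u\big)\,dx.
\end{equation}
Here $\beta$ and its partial derivatives are evaluated at $(t,u(x,t))$.
\end{lemma}

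\begin{proof}
Let $v_h=\rho_h*v$ denote standard mollification in $x$ at a small scale $h$. On $\overline B$ we have $\pa_tu_h=\dv(A\na u)_h\in L_2(-2,0;C(\overline B))$. The ordinary chain rule thus gives \eqref{cr} with $u$, $A\na u$, and $a\na u\cdot\na u$ replaced by $u_h$, $(A\na u)_h$, and $(A\na u)_h\cdot\na u_h$. It suffices to show that all the integrands converge in $L_1(B\times\,]-2,0[)$ as $h\to0$.

By \eqref{sob} and \eqref{Aq}, $u_h\to u$ in $L_{2+4/n}$ and $(A\na u)_h\to A\na u$ in $L_q$ for each $q<2$. Since $\beta_t$ and $\beta_s$ are Lipschitz, this takes care of every term but the last. For that term, skew-symmetry of $d_h$ gives
\[
(A\na u)_h\cdot\na u_h=\big((a\na u)_h+r_h\big)\cdot\na u_h,\qquad r_h=(d\na u)_h-d_h\na u_h.
\]
At a fixed time,
\[
r_h(x)=\int\rho_h(y)\big(d(x-y)-d_h(x)\big)\big(\na u(x-y)-\na u(x)\big)\,dy.
\]
By \eqref{JN} on $B(x,h)$, we have $\int\rho_h(y)|d(x-y)-d_h(x)|^2dy\le C$. The Cauchy--Schwarz inequality and continuity of translations now give, with norms over $B\times\,]-2,0[$,
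\[
\|r_h\|_{L_2}\le C\sup_{|y|\le h}\|\na u(\cdot-y,\cdot)-\na u\|_{L_2}\to0.
\]
Hence $(A\na u)_h\cdot\na u_h\to a\na u\cdot\na u$ in $L_1$. The factors $\beta_{ss}(t,u_h)$ are uniformly bounded and converge in measure, so the last term converges too.
\end{proof}

\subsection{Moser iteration}

\begin{lemma}\label{moser}
Let $f$ be either $u$ or $1/u$, let $T\in\{-1,0\}$, and let $0<\eps\le1$. Then
\[
\sup_{K_T}f^\eps\le C(\eps)\int_{T-3/4}^T\int f^\eps\,d\mu\,dt.
\]
\end{lemma}

\begin{proof}
Put $S=B\times\,]T-\frac34,T[$ and
\[
\zeta(x,t)=(t-T+\tfrac34)_+\,\eta(x),\qquad l=2+\frac2n,\qquad\gamma=\frac{n+2}{n+1}.
\]
Then $0<\zeta\le\eta\le1$ on $S$, and $\gamma l=2+4/n$.

Let $k\ge1$ and $w=G(u)$, where $G\ge0$ is a convex $C^2$ function on $[\delta,\infty[$ with $(G^2)''$ bounded. We use \eqref{cr} with $\beta=G^2$ and $\varphi=\zeta^{2k}$. Since $(G^2)''\ge2(G')^2$, we get for $t<T$
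\[
\frac d{dt}\int_B\zeta^{2k}w^2\,dx+2\nu\int_B\zeta^{2k}|\na w|^2\,dx\le Ck\int_B\zeta^{2k-1}\big(w^2+|A|\,w\,|\na w|\big)\,dx.
\]
Absorb $\na w$ by Young's inequality, integrate in time, and apply \eqref{sob} to $\zeta^kw$, extended by zero outside $S$. As $|A|\ge\nu$, the result is
\begin{equation}\label{step}
\|\zeta^kw\|_{L_{\gamma l}(S)}\le Ck\,\big\||A|\zeta^{k-1}w\big\|_{L_2(S)}\le Ck\,\|\zeta^{k-1}w\|_{L_l(S)}.
\end{equation}
The second step is H\"older's inequality together with \eqref{Aq} for the exponent $2n+2$.

Inequality \eqref{step} holds for $w=f^q$ with any $q\ge1$. Indeed, $G(s)=s^{-q}$ is admissible. For $s^q$, cut off its second derivative for large $s$ and integrate twice. This gives admissible, eventually affine functions $G_j\le s^q$ which equal $s^q$ for $s\le j$, and Fatou's lemma applies.

Now let
\[
N=\frac{(n+2)l+2}{\eps},\qquad g=\zeta^Nf,\qquad d\sigma=\zeta^{-(n+2)l}\,dx\,dt\ \text{ on }S.
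\]
Take $w=f^q$ and $k=Nq-n-1\ge1$. Because $(n+1)\gamma l=(n+2)l$, inequality \eqref{step} becomes
\[
\|g\|_{L_{\gamma ql}(\sigma)}\le(CNq)^{1/q}\|g\|_{L_{ql}(\sigma)}.
\]
Moreover, $\|g\|_{L_l(\sigma)}\le\|f\|_{L_l(S)}<\infty$. Iterating over $q=1,\gamma,\gamma^2,\dots$, we find that $M=\sup_Sg$ is finite and
\[
M^l\le C(\eps)\int_Sg^l\,d\sigma\le C(\eps)M^{l-\eps}\int_Sg^\eps\,d\sigma=C(\eps)M^{l-\eps}\int_S\zeta^2f^\eps\,dx\,dt.
\]
The lemma follows, since $\zeta\le\eta$ on $S$ and $\zeta\ge1/8$ on $K_T$.
\end{proof}

Rescaled to a cylinder $Q(z,1/3)\subset\Omega$, the lemma with $T=0$ shows that $u$ is bounded in $Q(z,1/6)$. Hence $u$ is bounded in $B\times\,]-\frac74,0[$. The size of this bound will play no role.

\subsection{Estimates of small powers of $u$}

The central step of the proof is the following crossover estimate.

\begin{proposition}\label{cross}
There is $\eps=\eps(n,\nu,\Gamma)\in\,]0,\frac12]$ such that
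\[
\int u^\eps(\cdot,t_1)\,d\mu\ \int u^{-\eps}(\cdot,t_2)\,d\mu\le C
\]
for almost all $t_1\in\,]-\frac74,-1[$ and $t_2\in\,]-\frac34,0[$.
\end{proposition}

We need two inequalities at a fixed time, neither of which involves the equation. The first is the logarithmic Sobolev inequality for $\mu$. It is classical \cite{BE}, as is the passage to it from Sobolev and Poincar\'e inequalities \cite{R}, but we include the short proof.

\begin{lemma}\label{static}
Let $w\in H^1(B)$ be bounded and nonnegative, with $\int w^2d\mu=1$, and put $E=\|\na w\|_{L_2(\mu)}$. Then
\begin{equation}\label{lsi}
0\le\int w^2\ln w^2\,d\mu\le CE^2
\end{equation}
and, at each time at which \eqref{JN} holds,
\begin{equation}\label{flux}
\Big|\int_BA\na(w^2)\cdot\na(\eta^2)\,dx\Big|\le CE(1+E).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu$ is the projection to $\R^n$ of normalized Lebesgue measure on the unit ball of $\R^m$, where $m=n+4$. The Sobolev--Poincar\'e inequality in that ball gives $\|w-\bar w\|_{L_r(\mu)}\le CE$, with $r=2m/(m-2)$ and $\bar w=\int w\,d\mu$. Since $|1-\bar w|\le\|w-\bar w\|_{L_2(\mu)}$, we also have $\|w-1\|_{L_r(\mu)}\le CE$. Next,
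\[
0\le s^2\ln s^2-s^2+1\le C(s-1)^2(1+s)^{4/m}\qquad\text{for }s\ge0.
\]
The upper bound holds because the middle expression has a double zero at $s=1$ and grows like $s^2\ln s$. Integrating and using H\"older's inequality, we obtain
\[
0\le\int w^2\ln w^2\,d\mu\le C\|w-1\|_{L_r(\mu)}^2\|1+w\|_{L_2(\mu)}^{4/m}\le CE^2.
\]

We turn to \eqref{flux}, and write $\|\cdot\|_D$ for the unweighted norm of $L_2(D)$. Since $\dv(\eta x)=(n+2)\eta-2$ and $\eta$ vanishes on $\pa B$,
\[
2\int_Bw^2\,dx=\int_Bw\,\big((n+2)\eta w+2\eta\,x\cdot\na w\big)\,dx.
\]
The Cauchy--Schwarz inequality turns this into Hardy's inequality
\begin{equation}\label{hardy}
\|w\|_B\le C(1+E).
\end{equation}
For bounded $A$, this already gives \eqref{flux}.

In general, take a Whitney partition of unity \cite[Chapter VI, \S1]{S}. This is a locally finite sum $1=\sum\phi_j$ on $B$, with $0\le\phi_j\in C_0^\infty(B_j)$, where the balls $B_j\Subset B$ have bounded overlap, the radius $r_j$ of $B_j$ is comparable to $\eta$ on $B_j$, and $|\na\phi_j|\le C/r_j$. In particular, $|\na(\phi_j\eta^2)|\le C\eta$. Put $A_j=A-[d]_{B_j}$. By H\"older's inequality, \eqref{JN} with $q=2n+2$, and the embedding $H^1\subset L_{2+2/n}$ scaled to $B_j$,
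\[
\|A_jw\|_{B_j}\le C\big(\|w\|_{B_j}+r_j\|\na w\|_{B_j}\big).
\]
By \eqref{gauge}, the left side of \eqref{flux} therefore equals
\begin{align*}
\Big|\sum_j\int_{B_j}A_j\na(w^2)\cdot\na(\phi_j\eta^2)\,dx\Big|
&\le C\sum_j\|\eta\na w\|_{B_j}\big(\|w\|_{B_j}+\|\eta\na w\|_{B_j}\big)\\
&\le CE\big(\|w\|_B+E\big).
\end{align*}
Now apply \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cross}]
Fix a smooth function $\theta:\R\to[-1,1]$ which equals $1$ for $t\le-1$, equals $-1$ for $t\ge-\frac34$, and has exactly one zero. For $0<\eps\le\frac12$ and $-\frac74<t<0$, set
\[
p=\eps\theta(t),\qquad Z=\int u^p\,d\mu,\qquad F=\frac{\ln Z}p,\qquad w=\frac{u^{p/2}}{\sqrt Z}.
\]

We first check that $F$ is absolutely continuous, including across the zero of $p$. At these times the values of $u$ on $B$ lie in a fixed compact subset of $]0,\infty[$. Thus $Z$ is bounded away from zero, and Lemma \ref{chain} applies to any smooth $\beta$, after a cut-off for large $s$. The choice $\beta(t,s)=\int_1^s\tau^{p(t)-1}d\tau$ shows that $J=\int\beta(t,u)\,d\mu$ is absolutely continuous, after modification on a null set. The same is then true of $Z=1+pJ$ and of $F=\int_0^J(1+p\tau)^{-1}d\tau$, which is a smooth function of $(p,J)$ where $1+pJ>0$.

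Formula \eqref{cr} with $\beta=s^{p(t)}$ and $\varphi=c_n\eta^2$ gives
\[
Z'=p'\!\int u^p\ln u\,d\mu+p(1-p)\!\int u^{p-2}a\na u\cdot\na u\,d\mu-c_n\!\int_BA\na(u^p)\cdot\na(\eta^2)\,dx.
\]
Substituting this in $F'=Z'/(pZ)-p'p^{-2}\ln Z$, we find that for almost every $t$
\[
F'=\frac{p'}{p^2}\int w^2\ln w^2\,d\mu+\frac{4(1-p)}{p^2}\int a\na w\cdot\na w\,d\mu-\frac{c_n}p\int_BA\na(w^2)\cdot\na(\eta^2)\,dx.
\]
Let $X=|p|^{-1}\|\na w\|_{L_2(\mu)}$, and note that $\int w^2d\mu=1$. The first term is at least $-C\eps X^2$ by \eqref{lsi}. The second is at least $2\nu X^2$. The third is at least $-CX(1+\eps X)$ by \eqref{flux}. Hence
\[
F'\ge(2\nu-C_0\eps)X^2-C_0X
\]
with $C_0=C_0(n,\nu,\Gamma)$. Choose $\eps=\min\{\frac12,\nu/C_0\}$. Then $F'\ge-C_0^2/(4\nu)$, and so
\[
\ln\big(Z(t_1)Z(t_2)\big)=\eps\big(F(t_1)-F(t_2)\big)\le C.\qedhere
\]
\end{proof}

\subsection{Harnack inequality}

\begin{proof}[Proof of Theorem \ref{harnack}]
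Take $\eps$ from Proposition \ref{cross}. Apply Lemma \ref{moser} to $u$ with $T=-1$ and to $1/u$ with $T=0$, and multiply the results:
\[
\Big(\frac{\sup_{K_{-1}}u}{\inf_{K_0}u}\Big)^\eps\le C\int_{-7/4}^{-1}\int_{-3/4}^0\Big(\int u^\eps(\cdot,t_1)\,d\mu\int u^{-\eps}(\cdot,t_2)\,d\mu\Big)\,dt_2\,dt_1\le C.
\]
This is \eqref{H} for the original solution increased by $\delta$. The constant does not depend on $\delta$, so we may let $\delta\to0$.
\end{proof}

\subsection{Liouville theorem}\label{s:liouville}

The remaining argument is the usual one. Let $u$ be a bounded weak solution in $Q(z,R)$. Let $M_r$ and $m_r$ be its supremum and infimum over $Q(z,r)$, and put $\omega(r)=M_r-m_r$. Theorem \ref{harnack}, rescaled and applied to $M_R-u$ and $u-m_R$, gives
\[
M_R-u\le C(M_R-M_{R/2}),\qquad u-m_R\le C(m_{R/2}-m_R)
\]
almost everywhere in $Q(z_R,R/2)$, where we may assume $C>1$. The sum of these inequalities is
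\begin{equation}\label{osc}
\omega(R/2)\le(1-C^{-1})\,\omega(R).
\end{equation}
In particular, the solutions in Theorem \ref{harnack}, which are locally bounded by Lemma \ref{moser}, have locally H\"older continuous representatives.

\begin{proof}[Proof of Theorem \ref{liouville}]
The hypotheses are invariant under dilations, so \eqref{osc} holds at $z=0$ for all $R>0$ with the same $C$. Thus $\omega(R)\le2(1-C^{-1})^j\sup|u|$ for every positive integer $j$, and $\omega(R)=0$ for every $R$.
\end{proof}

\end{document}
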